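\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Sx}{{\bf\Sigma}^0_\xi}
\newcommand{\Px}{{\bf\Pi}^0_\xi}
\newcommand{\Dx}{{\bf\Delta}^0_\xi}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\kd}{\mathsf{d}}
\newcommand{\kp}{\mathsf{p}}
\newcommand{\kf}{\mathsf{f}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\title{On the complexity of arbitrary Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} For every countable ordinal $\xi\geq 3$, we determine when a Borel equivalence relation is $\Sx$ (or $\Px$), and when all its classes are. Nothing is assumed about the number, the size or the complexity of the classes. Under injective continuous reducibility, the relations that are not $\Sx$ have an antichain basis with nine elements, and those that are not $\Px$ have one with eight elements. Together with Lecomte's work on the ranks one and two, this answers his two questions on the subject for all Borel classes. The main tool is a canonization theorem for analytic equivalence relations which preserves a given complete Borel set.

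\medskip
\noindent{\it 2020 Mathematics Subject Classification.} 03E15, 54H05.

\noindent{\it Keywords.} Borel class, Borel equivalence relation, continuous reducibility, antichain basis, canonization, true stages.

\section{Introduction}

Our reference for descriptive set theory is [K]. Let $E,F$ be equivalence relations on topological spaces $X,Z$. We write $E\leq_cF$ if $E=(f\times f)^{-1}(F)$ for some continuous $f:X\to Z$, and $E\sqsubseteq_cF$ if $f$ can also be taken injective. The model for the results below is Silver's theorem [S]: a Borel equivalence relation on a Polish space has uncountably many classes precisely when it is $\sqsubseteq_c$-above equality on $2^\omega$.

Let $\G$ be one of the classes $\Sx,\Px$, and call $\xi$ its {\bf rank}. Membership in $\G$ passes down along $\leq_c$, so one may hope to detect it with a short list of forbidden relations. Lecomte [L1] raised the following two problems.

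\medskip
\noindent{\bf Questions.} (1) Which Borel equivalence relations belong to $\G$?

\noindent(2) Which Borel equivalence relations have all their classes in $\G$?

\medskip
The answer sought is an {\bf antichain basis}: a family of pairwise incomparable relations failing the property, one of which lies below any relation failing it. The relations may live on {\bf analytic spaces}, that is, on homeomorphic copies of analytic subsets of Polish spaces. Lecomte found such bases for the ranks one and two. For higher ranks he treated the relations with countably many classes, and proved the following (Theorem 1.4 in [L1]).

\begin{thm}[Lecomte]\label{old}
If $\G$ has rank at least three, then there is a $\sqsubseteq_c$-least element among the Borel equivalence relations on analytic spaces which have $F_\sigma$ classes and are not in $\G$.
\end{thm}

The sequel [L2] deals with binary relations which need not be equivalence relations, under local countability or acyclicity assumptions. A general conjecture is mentioned in [L1], but not stated. As far as we know, both questions have remained open at every rank $\xi\geq3$. We answer them here.

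\medskip
\noindent{\bf Notation.} From now on $3\leq\xi<\omega_1$ and $\G\in\{\Sx,\Px\}$. Fix $\bC\subseteq2^\omega$ such that $\neg\bC\in\G$ and $\bC\cap N_s\notin\G$ for every basic clopen set $N_s$ (Lemma 4.5 in [L1]). One of $\bC,\neg\bC$ is $\Px$ and we call it $\bP$. The other one is $\Sx$ and we call it $\bS$. We fix the partition $(\bS_n)_{n\in\omega}$ of $\bS$ into $\Dx$ sets given by Theorem \ref{hur} below, and put $\bH:=2\times2^\omega$.

The {\bf elementary} equivalence relations on $\bP$ are equality, denoted by $\kd$, and the full relation, denoted by $\kf$. On $\bS$ there are three of them: $\kd$, $\kf$, and $\kp:=\bigcup_n\bS_n^2$.

\medskip
\noindent{\bf Examples.} If $a$ is elementary on $\neg\bC$, then $\bE_a:=\bC^2\cup a$ is an equivalence relation on $2^\omega$. If $c\neq\kf$ is elementary on $\bC$ and $a_0,a_1$ are elementary on $\neg\bC$, then we define an equivalence relation on $\bH$ by
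$$(\varepsilon,\alpha)\ \bE_{c;a_0,a_1}\ (\varepsilon',\beta)\ \Leftrightarrow\ (\alpha,\beta)\in c\ \vee\ \big(\varepsilon=\varepsilon'\wedge(\alpha,\beta)\in a_\varepsilon\big).$$
Let $\mathcal A^\G$ be the set of the $\bE_a$'s. Let $\mathcal B^\G$ consist of $\mathcal A^\G$ and the $\bE_{c;a_0,a_1}$'s with $a_0\subseteq a_1$. Explicitly:
$$\begin{array}{c|l|l}
\G&\mathcal A^\G&\mathcal B^\G\setminus\mathcal A^\G\\ \hline
\Sx&\bE_\kd,\ \bE_\kp,\ \bE_\kf&\bE_{\kd;\kd,\kd},\ \bE_{\kd;\kd,\kp},\ \bE_{\kd;\kd,\kf},\ \bE_{\kd;\kp,\kp},\ \bE_{\kd;\kp,\kf},\ \bE_{\kd;\kf,\kf}\\
\Px&\bE_\kd,\ \bE_\kf&\bE_{\kd;\kd,\kd},\ \bE_{\kd;\kd,\kf},\ \bE_{\kd;\kf,\kf},\ \bE_{\kp;\kd,\kd},\ \bE_{\kp;\kd,\kf},\ \bE_{\kp;\kf,\kf}
\end{array}$$
The relations $\bE_\kd,\bE_\kf,\bE_\kp,\bE_{\kd;\kd,\kd},\bE_{\kd;\kd,\kf},\bE_{\kd;\kf,\kf},\bE_{\kp;\kf,\kf}$ appear in [L1], with the respective indices $0,1,2,3,4,5,8$.

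\begin{thm}\label{classes}
For every Borel equivalence relation $E$ on an analytic space, exactly one of the following holds:

(a) every class of $E$ is in $\G$,

(b) $\bE\sqsubseteq_cE$ for some $\bE\in\mathcal A^\G$.
\end{thm}

Our main result answers Question (1).

\begin{thm}\label{main}
For every Borel equivalence relation $E$ on an analytic space $X$, exactly one of the following holds:

(a) $E\in\G(X^2)$,

(b) $\bE\sqsubseteq_cE$ for some $\bE\in\mathcal B^\G$.

\noindent Furthermore, distinct members of $\mathcal B^\G$ are $\leq_c$-incomparable.
\end{thm}

By incomparability, no basis is smaller, for either quasi-order. Adding Theorems 1.2 and 1.3 of [L1], we get the least size of a basis for every Borel class:
$$\begin{array}{c|ccccc}
&{\bf\Sigma}^0_1&{\bf\Pi}^0_1&{\bf\Sigma}^0_2,\ {\bf\Pi}^0_2&\Sx\ (\xi\geq3)&\Px\ (\xi\geq3)\\ \hline
\mbox{Question (1)}&2&2&5&9&8\\
\mbox{Question (2)}&2&1&2&3&2
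\end{array}$$
Theorem \ref{old} is the case $\zeta=2$ of the next consequence.

\begin{cor}\label{small}
Let $1\leq\zeta<\xi$, and let $E$ be a Borel equivalence relation on an analytic space, with ${\bf\Sigma}^0_\zeta$ classes. Then $E\notin\G$ if and only if $\bE_{\kd;\kd,\kd}\sqsubseteq_cE$.
\end{cor}

These results rest on a canonization theorem. Say that $f:2^\omega\to2^\omega$ {\bf preserves} $\bP$ if it is continuous and $f^{-1}(\bP)=\bP$, and that $f$ is a {\bf $\bP$-embedding} if it is also injective. For a relation $E$ on $\bH$, let $E_f$ be its pre-image under the map $(\varepsilon,\alpha)\mapsto(\varepsilon,f(\alpha))$.

\begin{thm}\label{canon}
Let $E$ be an analytic equivalence relation on $\bH$. There is a $\bP$-embedding $f$ such that all but countably many classes of $E_f$ are contained in a set of the form $2\times\{\alpha\}$.
\end{thm}

At rank two, the analogous problem is canonization on superperfect sets, for which see [Sp] and [Ka-Sa-Z]. At higher ranks, Theorem 3.2 in [L1] is a Mycielski-type result for relations with $F_\sigma$ sections.

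We work with a finitely branching tree carrying a transfinite family of tree orders. It is modelled on the resolution families of Debs and Saint Raymond [D-SR] and on the true stages of Montalb\'an [M], which go back to Ash's systems (see also [Da-G-H-T]). We prove all the properties that we use. The difficulty is that two branches need never be at a true stage at the same time, so that they need not be mutually generic. We get around this as follows. From one related pair, we build two mutually generic branches related to a common third one. The use of three points comes from Harrington's proof of Silver's theorem (see [Gao]), and our fusion argument is in the style of [Ga-P]. The new ingredient is a Ramsey theorem, Theorem \ref{ramsey}, which lets us run two constructions against the same third branch.

We quote three results. A set $D\subseteq\bS$ is {\bf light} if some $\Sx$ set contains $\bP$ and misses $D$. The light sets form an ideal, which does not contain $\bS$.

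\begin{thm}[Louveau and Saint Raymond; Theorem 1.8 in {[L1]}]\label{lsr}
Let $A,B$ be disjoint analytic subsets of an analytic space $X$, such that no $\Sx$ set contains $A$ and misses $B$. Then some injective continuous $f:2^\omega\to X$ satisfies $f[\bP]\subseteq A$ and $f[\bS]\subseteq B$.
\end{thm}

\begin{thm}[Lecomte; a case of Theorem 1.10 in {[L1]}]\label{hur}
There is a partition $(\bS_n)_{n\in\omega}$ of $\bS$ into nonempty $\Dx$ sets with the following property. If $(D_n)_{n\in\omega}$ are pairwise disjoint light Borel sets whose union is not light, then there are an injection $\iota:\omega\to\omega$ and a $\bP$-embedding $f$ with $f[\bS_n]\subseteq D_{\iota(n)}$ for all $n$.
\end{thm}

\begin{thm}[Lecomte; Theorem 4.3 in {[L1]}]\label{two}
Let $E\notin\G$ be a Borel equivalence relation on an analytic space, with all its classes in $\G$. Then there is a Borel equivalence relation $E'\sqsubseteq_cE$ on $\bH$ such that $(0,\alpha)\,E'\,(1,\alpha)\Leftrightarrow\alpha\in\bC$.
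\end{thm}

Section 2 introduces the tree, and Section 3 proves its Ramsey properties. Theorem \ref{canon} is proved in Section 4. Section 5 shows that $\mathcal B^\G$ is an antichain, and Section 6 completes the proofs of the main results.

\section{A tree of approximations}

\subsection{Nodes and types}

Write $\xi=1+\eta$ and $\theta:=\eta+1$. Fix finite sets $\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ with union $\theta$ and with $0,\eta\in\Lambda_0$. For a finite sequence $s$, put $\Lambda(s):=\Lambda_{|s|}$. If $s\neq\emptyset$, then $s^-$ is $s$ without its last term.

\begin{defin}
We define the {\bf nodes}, and nodes $t^\rho\subsetneq t$ for each node $t\neq\emptyset$ and each $\rho\leq\theta$, by induction on the length. The empty sequence is a node. Let $s$ be a node.
\begin{itemize}
\item $u\leq_\rho s$ means that $u=s$, or that $s\neq\emptyset$ and $u\leq_\rho s^\rho$.
\item $u\lhd_\rho s$ means that $u\subsetneq s$ and that both $u$ and $s|(|u|+1)$ are $\leq_\rho s$.
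\item The {\bf moves} at $s$ are the {\bf push} $(\theta,s)$ and the {\bf pops} $(\lambda,o)$, where $\lambda\in\Lambda(o)$ and $o\lhd_{\lambda+1}s$. The move $(\lambda,o)$ has {\bf rank} $\lambda$ and {\bf target} $o$.
\item If $(\lambda,o)$ is a move at $s$, then $t:=s\cat(\lambda,o)$ is a node. We set $t^\rho:=s$ for $\rho\leq\lambda$, and $t^\rho:=o$ for $\rho>\lambda$.
\end{itemize}
\end{defin}

One may read $u\leq_\rho s$ as ``the stage $s$ still trusts the stage $u$ at level $\rho$''. A pop $(\lambda,o)$ withdraws trust, at the levels above $\lambda$, from everything that came after $o$.

The set $T$ of nodes is a finitely branching tree. We put $s^*:=s\cat(\theta,s)$ and $e:=\emptyset^*$. Each $\leq_\rho$ is a tree order with root $\emptyset$, and $\leq_0$ is $\subseteq$. The following facts are immediate and will be used without comment.
\begin{itemize}
\item If $u\subseteq v$ and $u,v\leq_\rho w$, then $u\leq_\rho v$.
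\item $u\lhd_\rho w$ holds exactly when $u\subsetneq w$ and the node $w|(|u|+1)$ is $\leq_\rho w$ and ends with a move of rank at least $\rho$.
\item If $u\subsetneq v\leq_\rho w$, then $u\lhd_\rho v\Leftrightarrow u\lhd_\rho w$.
\end{itemize}

\begin{lem}\label{orders}
(a) If $\rho\leq\rho'$, then $\leq_{\rho'}$ is contained in $\leq_\rho$, and $\lhd_{\rho'}$ in $\lhd_\rho$.

(b) If $u\subseteq v\leq_\rho w$ and $u\leq_{\rho+1}w$, then $u\leq_{\rho+1}v$.

(c) If $v\leq_{\lambda+1}s$ and $\lambda\in\Lambda(v)$, then there is $t$ with $s\lhd_\lambda t$ and $v\leq_\theta t$.
\end{lem}

\begin{proof}
(a) Let $t=s\cat(\lambda,o)$. Either $t^{\rho'}=t^\rho$, or $\rho\leq\lambda$ and $t^{\rho'}=o\leq_{\lambda+1}s=t^\rho$. An induction on the length gives the result.

(b) If $v\neq w$, then $v\leq_\rho w^\rho$ and $u\leq_{\rho+1}w^{\rho+1}\leq_{\rho+1}w^\rho$. We conclude by induction on $|w|$.

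(c) Let $v'$ be the longest node with $v\leq_\theta v'\leq_{\lambda+1}s$. If $v'=s$, take $t:=s^*$. Otherwise let $v''\leq_{\lambda+1}s$ satisfy $(v'')^{\lambda+1}=v'$. The last move of $v''$ has rank greater than $\lambda$, since otherwise $v'\leq_\theta v''$. So $v'\lhd_{\lambda+1}s$, and we take $t:=s\cat(\lambda,v')$.
\end{proof}

\noindent{\bf Notation.} If $s\subseteq t$, then the {\bf type} of $t$ over $s$ is the function $\tp(t/s)$ whose value at $\rho\leq\theta$ is the longest $u\subseteq s$ with $u\leq_\rho t$. The constant type, which corresponds to $s\leq_\theta t$, is denoted by $\id$. For a type $r$, we write $r[\lambda,o]$ for the function equal to $r$ on $[0,\lambda]$ and to $o$ on $(\lambda,\theta]$.

\begin{lem}\label{types}
(a) If $s\subseteq t\subseteq w$, then $\tp(w/s)(\rho)$ is the longest $u\subseteq s$ with $u\leq_\rho\tp(w/t)(\rho)$. In particular, if $t\leq_\rho w$, then $\tp(w/s)$ and $\tp(t/s)$ agree on $[0,\rho]$.

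(b) Let $t=t^-\cat(\lambda,o)$, $s\subseteq t^-$ and $r=\tp(t^-/s)$. If $s\subseteq o$, then $\tp(t/s)=\tp(o/s)$. If $o\subsetneq s$, then $o\lhd_{\lambda+1}r(\lambda+1)$ and $\tp(t/s)=r[\lambda,o]$.

(c) A type $r$ over $s$ satisfies $r(0)=s$ and is continuous at limit ordinals. If $r(\lambda+1)\neq r(\lambda)$, then $(\lambda,r(\lambda+1))$ is a pop at $r(\lambda)$, so that $\lambda\in\Lambda(r(\lambda+1))\subseteq\Lambda(s)$. In particular, there are finitely many types over $s$.

(d) If $r=\tp(t/s)$ and $\lambda<\theta$, then the shortest $v$ with $s\subseteq v\leq_{\lambda+1}t$ has type $r[\lambda,r(\lambda+1)]$ over $s$.
\end{lem}

\begin{proof}
(a) and (b) follow from the definitions, using $o\leq_\theta t$ in the first case of (b). We get (c) from (b) by induction on $|t|$: in the second case of (b), $o\lhd_{\lambda+1}r(\lambda+1)\leq_{\lambda+1}r(\lambda)$.

(d) is clear if $v=s$. Otherwise $v^{\lambda+1}\subsetneq s$, so that $v$ ends with a pop of rank at most $\lambda$ and target $v^{\lambda+1}$. Thus $\tp(v/s)$ is constant above $\lambda$. It agrees with $r$ on $[0,\lambda+1]$, by (a).
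\end{proof}

\subsection{Topologies}

Let $Y$ be the set of infinite branches of $(T,\leq_\theta)$. The sets $[s]:=\{y\in Y\mid s\in y\}$ are nonempty and generate a Polish topology. Unless we say otherwise, topological notions on $Y$ refer to it.

A branch $y$ determines a path through $(T,\subseteq)$, whose node of length $n$ is denoted by $y|n$. We write $u\leq_\rho y$ if $u\leq_\rho t$ for all long enough $t\in y$. For $s=y|n$, we let $\tp(y/s)$ be the common value of $\tp(t/s)$ for the $t\in y$ extending $s$. The {\bf weak} topology on $Y$ is generated by the sets $\{y\mid u\leq_0y\}$.

\begin{lem}\label{phi}
Distinct branches have distinct paths, and there is a weakly continuous $\varphi:Y\to2^\omega$ with $\varphi^{-1}(\bP)=[e]$.
\end{lem}

\begin{proof}
Put $A_\rho(u):=\{y\mid u\leq_\rho y\}$. We check by induction that, in the weak topology, $A_\rho(u)$ is ${\bf\Delta}^0_{1+\rho}$ and $A_{\rho+1}(u)$ is ${\bf\Pi}^0_{1+\rho}$. The set $A_0(u)$ is clopen. By Lemma \ref{orders}.(b),
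$$A_{\rho+1}(u)=A_\rho(u)\setminus\bigcup\{A_\rho(v)\mid u\subseteq v\wedge u\not\leq_{\rho+1}v\}.$$
If $\rho$ is a limit and $\mu:=\max(\Lambda(u)\cap\rho)$, then $A_\rho(u)=A_{\mu+1}(u)$, by Lemma \ref{types}.(c).

So every $[u]=A_\theta(u)$ is weakly $\Px$. In particular, the path determines the branch. With its weak topology, $Y$ is therefore a subspace of the compact zero-dimensional space of paths, and $[e]$ is the trace of a $\Px$ set. As $\bP$ is $\Px$-complete (22.10 in [K]), $\varphi$ exists.
\end{proof}

If $e\leq_\theta u$, then $(\eta,\emptyset)$ is a pop at $u$. We put $u^\flat:=u\cat(\eta,\emptyset)$. Note that $[u^\flat]\cap[e]=\emptyset$.

\begin{lem}\label{baire}
Let $\lambda\leq\eta$, and let $S\subseteq Y$ be weakly ${\bf\Sigma}^0_{1+\lambda}$ and non-meager in $[s]$. There is $t\geq_\theta s$ such that $S$ is comeager in $[u\cat(\lambda,o)]$ whenever $u\geq_\theta t$ and $(\lambda,o)$ is a pop at $u$.

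In particular, if $\lambda=\eta$ and $e\leq_\theta s$, then $S$ is comeager in $[u^\flat]$ for all $u\geq_\theta t$.
\end{lem}

\begin{proof}
If $\lambda=0$, choose $t\geq_\theta s$ with $A_0(t)\subseteq S$. If $\lambda>0$, then there are $\mu<\lambda$, a weakly ${\bf\Pi}^0_{1+\mu}$ set $S'\subseteq S$ and $t\geq_\theta s$ such that $S'$ is comeager in $[t]$. Lengthening $t$, we may assume that $\mu\in\Lambda(t)$.

Suppose that $u\geq_\theta t$ and that $S'$ is not comeager in $[v]$, where $v=u\cat(\lambda,o)$. For any $w\geq_\theta v$ we have $u\lhd_{\mu+1}w$, so that $(\mu,u)$ is a pop at $w$. By induction, $Y\setminus S'$ is comeager in $[w\cat(\mu,u)]$ for some such $w$. This set is contained in $[u]\subseteq[t]$, a contradiction.
\end{proof}

\subsection{Morphisms}

\begin{defin}
A {\bf morphism} is a map $h:T\to T$ which is strictly increasing for every $\leq_\rho$.
\begin{itemize}
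\item It is {\bf $\lambda$-exact} if $\tp(h(w)/h(v))(\rho)=h(\tp(w/v)(\rho))$ whenever $v\subseteq w$ and $\lambda\leq\rho\leq\theta$. It is {\bf exact} if it is $0$-exact.
\item It is {\bf based at} $s\neq\emptyset$ if it fixes the nodes not extending $s$, $s\leq_\theta h(s)$, and $\tp(h(v)/s)=\tp(v/s)$ for all $v\supseteq s$.
\end{itemize}
\end{defin}

A morphism satisfies $|h(v)|\geq|v|$. It induces a map $y\mapsto hy$ on $Y$, continuous for both topologies. The two properties above are preserved by composition. A morphism based at $s$ is based at every nonempty initial segment of $s$, by Lemma \ref{types}.(a).

If $k_n$ is based at $u_n$ and $|u_n|\to\infty$, then $k_0\cdots k_n(v)$ is eventually constant for each $v$. The limit is a morphism, called the {\bf fusion} of $(k_n)$. It is $\lambda$-exact, or based at $s$, if all the $k_n$'s are.

\begin{lem}\label{build}
Let $s\neq\emptyset$, and let $h:T\to T$ fix the nodes not extending $s$, with $s\leq_\theta h(s)$. Assume that $h(t^-)\lhd_\lambda h(t)$ and $h(o)\leq_\theta h(t)$ whenever $t=t^-\cat(\lambda,o)\supsetneq s$.

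(a) The map $h$ is a morphism, and $o\lhd_\rho t$ implies $h(o)\lhd_\rho h(t)$ if $t\supseteq s$.

(b) Fix $\rho$, and assume also that $\tp(h(t)/h(t^-))(\rho)=h(t^\rho)$ for all $t\supsetneq s$. Then $\tp(h(w)/h(v))(\rho)=h(\tp(w/v)(\rho))$ if $v\subseteq w$, and $\tp(h(w)/s)(\rho)=\tp(w/s)(\rho)$ if $s\subseteq w$.

\noindent The same holds for a map defined only up to a given length.
\end{lem}

\begin{proof}
(a) We have $h(t^\rho)<_\rho h(t)$ for all $t\neq\emptyset$ and all $\rho$, so $h$ is a morphism. Let $o\lhd_\rho t$ and $o^+:=t|(|o|+1)$. If $s\subseteq o$, then $h(o)\lhd_\rho h(o^+)\leq_\rho h(t)$. Otherwise $h(o)=o\lhd_\rho o^+\leq_\theta h(o^+)\leq_\rho h(t)$.

(b) For $s\subseteq v\subsetneq w$, we argue by induction on $|w|$. By Lemma \ref{types}.(a), $\tp(h(w)/h(v))(\rho)$ is the longest $u\subseteq h(v)$ with $u\leq_\rho h(w^\rho)$. This is $h(w^\rho)$ if $w^\rho\subsetneq v$, and $\tp(h(w^\rho)/h(v))(\rho)$ otherwise. In both cases it is $h(\tp(w/v)(\rho))$. Taking $v=s$ and using $s\leq_\theta h(s)$, we get the second equality. This in turn gives the first one for $v\subsetneq s\subseteq w$. The case $s\not\subseteq w$ is trivial.
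\end{proof}

Say that $t$ {\bf answers} the move $(\lambda,o)$ at $s$ if $s\lhd_\lambda t$ and $\tp(t/s)(\rho)=o$ for all $\rho>\lambda$. The node $s\cat(\lambda,o)$ is an answer, and so is any $\leq_\theta$-extension of an answer. Lemma \ref{build} justifies the following {\bf standard construction}. Choose any $h(s)\geq_\theta s$. If $t=t^-\cat(\lambda,o)\supsetneq s$, then $(\lambda,h(o))$ is a move at $h(t^-)$, and we let $h(t)$ be any answer to it. The result is an exact morphism based at $s$.

\section{Two Ramsey properties}

\subsection{Colorings of nodes}

\begin{lem}\label{nodes}
Let $p$ be a type over $s\neq\emptyset$, and $c:T\to2$. There is an exact morphism $h$ based at $s$ such that $c\circ h$ is constant on the nodes of type $p$ over $s$.
\end{lem}

\begin{proof}
List as $s=o_0\supsetneq o_1\supsetneq\cdots\supsetneq o_m$ the node $s$ and all the nodes $o$ such that, for some $\lambda$, $(\lambda,o)$ is a pop at $p(\lambda)$ and $p(\lambda+1)\subseteq o$. For $i\geq1$, the corresponding $\lambda$ is determined by $p(\lambda+1)\subseteq o_i\subsetneq p(\lambda)$, and we call it $\lambda_i$. By Lemma \ref{types}.(c), all the values of $p$ are in the list. Put $q_0:=\id$ and $q_i:=p[\lambda_i,o_i]$, so that $q_m=p$. For $1\leq i\leq m$,
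\begin{equation}\label{step}
q_{i-1}=p[\lambda_i,o_{i-1}]\quad\mbox{and}\quad o_i\lhd_{\lambda_i+1}o_{i-1}.
\end{equation}
Indeed, if $i>1$ and $\lambda_{i-1}=\lambda_i$, then $o_i$ and $o_{i-1}$ are both $\lhd_{\lambda_i+1}p(\lambda_i)$. Otherwise $p$ is equal to $o_{i-1}$ on $(\lambda_{i-1},\lambda_i]$, or on $[0,\lambda_1]$ if $i=1$.

Let $X_i$ be the set of nodes of type $q_i$ over $s$. It is closed under $\leq_\theta$-extension. By (\ref{step}), $(\lambda_i,o_i)$ is a pop at every $t\in X_{i-1}$, and its answers lie in $X_i$.

We define colorings $c_i:X_i\to2$ by downward induction, starting with $c_m:=c|X_m$. Once $c_i$ is defined, call $t\in X_i$ {\bf $j$-stable} if every $t'\geq_\theta t$ has a $\leq_\theta$-extension of $c_i$-color $j$. This passes to $\leq_\theta$-extensions, and each node of $X_i$ has a $\leq_\theta$-extension which is $0$-stable or $1$-stable. For $t\in X_{i-1}$, we can therefore choose an answer $a(t)\in X_i$ to $(\lambda_i,o_i)$ at $t$ and a color $c_{i-1}(t)$ such that $a(t)$ is $c_{i-1}(t)$-stable.

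Fix $j$ and a $j$-stable node $h(s)\geq_\theta s$ with $c_0(h(s))=j$. We run the standard construction so that, for every $t\in X_k$, the node $h(t)\in X_k$ is $j$-stable and has $c_k$-color $j$. For $k=m$, this is the lemma.

Let $t=t^-\cat(\lambda,o)\in X_k$, with $t\supsetneq s$. It is enough to find a $j$-stable answer to $(\lambda,h(o))$ at $h(t^-)$, since we can then extend it to get the color $j$. If $s\subseteq o$, then $o\in X_k$ and any answer will do, being a $\leq_\theta$-extension of $h(o)$.

Assume that $o\subsetneq s$, and put $r:=\tp(t^-/s)$. By Lemma \ref{types}.(b), $r[\lambda,o]=q_k$ and $o\subsetneq r(\lambda+1)$. Hence $k\geq1$, $o=o_k$, $\lambda=\lambda_k$, and $r=p$ on $[0,\lambda]$. By Lemma \ref{types}.(c), $r(\lambda+1)$ is $p(\lambda)$ or the target of a pop of rank $\lambda$ at $p(\lambda)$. So $r(\lambda+1)=o_i$ for some $i<k$, and $\lambda_{i+1}=\cdots=\lambda_k=\lambda$.

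Lemma \ref{types}.(d) and (\ref{step}) give $v\in X_i$ with $v\leq_{\lambda+1}t^-$. Lemma \ref{orders}.(c) gives $t_i$ with $h(t^-)\lhd_\lambda t_i$ and $h(v)\leq_\theta t_i$, so that $t_i\in X_i$ is $j$-stable. Given a $j$-stable $t_l\in X_l$ with $i\leq l<k$, take $t'_l\geq_\theta t_l$ with $c_l(t'_l)=j$, and put $t_{l+1}:=a(t'_l)$. Then $t_k$ is $j$-stable. As $t_i\leq_\lambda t_k$, it answers $(\lambda,o)$ at $h(t^-)$.
\end{proof}

\subsection{Colorings of pairs}

In this subsection, a {\bf pair} is a pair of nodes $(v,w)$ with $v\subsetneq w$, and $v^+$ stands for $w|(|v|+1)$. A {\bf covering} consists of two sets $L_0,L_1$ whose union is the set of all pairs. For a set $L$ of pairs and a morphism $h$, we put
$$L^h:=\{(v,w)\mid\exists m\subsetneq h(v^+)\ \ |m|\geq|v|\ \wedge\ (m,h(w))\in L\}.$$
Then $(v,w)\in L^h$ as soon as $(h(v),h(w))\in L$, and $(L^h)^k\subseteq L^{hk}$. In particular, $L_0^h,L_1^h$ is a covering if $L_0,L_1$ is. Our goal is the following result.

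\begin{thm}\label{ramsey}
Let $L_0,L_1$ be a covering, and $t\neq\emptyset$. There are $i<2$ and a morphism $h$ based at $t$ such that $(v,w)\in L_i^h$ whenever $t\subseteq v\subsetneq w$ and $t\leq_\theta w$.
\end{thm}

We will make the color independent of the values of $\tp(w/v)$, one level at a time. For $u\neq\emptyset$, $\lambda\leq\theta$ and $q:[0,\theta]\to T$, let $C_\lambda(u,q)$ be the set of pairs $(v,w)$ such that
$$\tp(w/v)(\lambda)=u,\qquad\tp(w/v)=q\mbox{ on }(\lambda,\theta],\qquad\mbox{and }v\neq u\mbox{ if }\lambda>0.$$
A $\lambda$-exact morphism $k$ sends $C_\lambda(u,q)$ into $C_\lambda(k(u),k\circ q)$. The next two lemmas allow us to pass from the level $\mu$ to the level $\mu+1$.

\begin{lem}\label{complete}
Let $s\in T$ and $\mu<\theta$. There is a type $p$ over $s$ such that every $v\geq_{\mu+1}s$ has a $\leq_{\mu+1}$-extension of type $p$ over $s$.
\end{lem}

\begin{proof}
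If $\Lambda(s)$ has no element above $\mu$, then $p:=\id$ works, by Lemma \ref{types}.(c). Otherwise let $\nu$ be the least such element. Let $o$ be the shortest node among $s$ and the targets of the pops of rank $\nu$ at $s$, and put $p:=\id[\nu,o]$.

Let $v\geq_{\mu+1}s$ and $r:=\tp(v/s)$. By Lemma \ref{types}.(c), $r$ is equal to $s$ on $[0,\nu]$, and $o\subseteq r(\nu+1)$. If $r(\nu+1)\neq o$, then $o\lhd_{\nu+1}r(\nu+1)\leq_{\nu+1}v$, and $v\cat(\nu,o)$ works. If $r(\nu+1)=o$, then Lemma \ref{types}.(d) gives $v_0\leq_{\nu+1}v$ of type $p$, and Lemma \ref{orders}.(c) gives $b\geq_\theta v_0$ with $v\leq_\nu b$.
\end{proof}

\begin{lem}\label{normal}
Let $u\neq\emptyset$ and $\mu\in\Lambda(u)$. Let $p$ be given by Lemma \ref{complete} for $s=u^*$, and let $B$ be the set of nodes of type $p$ over $u^*$. There is a $(\mu+1)$-exact morphism $N$ based at $u$ such that, whenever $q(\mu+1)=u$,
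$$C_{\mu+1}(u,q)\subseteq\Big(\bigcup_{b\in B}C_\mu(b,q)\Big)^N.$$
\end{lem}

\begin{proof}
Put $W:=\{u\}\cup\{v\mid u\lhd_{\mu+1}v\}$. The idea is to make a detour through $B$ after the image of each node of $W$.

The map $N$ fixes $u$ and the nodes not extending $u$. It will satisfy the hypothesis of Lemma \ref{build}, and send the proper extensions of $u$ to extensions of $u^*$. Assume that $N(v)$ is defined, where $v\supseteq u$. If $v\notin W$, put $d_v:=N(v)$. If $v\in W$, then $u^*\leq_{\mu+1}N(v)^*$, by Lemma \ref{build}.(a). So we can choose $b_v\in B$ with $N(v)^{**}\leq_{\mu+1}b_v$, and put
$$c_v:=b_v^*\cat(0,b_v),\qquad d_v:=c_v\cat(\mu,N(v)^*).$$
Then $c_v\in B$, $N(v)\lhd_{\mu+1}c_v$, $c_v\lhd_\mu d_v$ and $N(v)\lhd_\theta d_v$. For $t=v\cat(\lambda,o)$, we set
$$N(t):=\begin{cases}
d_v^*&\mbox{if }\lambda=\theta,\\
d_v\cat(\lambda,c_o)\cat(\mu,N(o))&\mbox{if }\lambda<\mu\mbox{ and }o\in W,\\
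d_v\cat(\lambda,N(o))&\mbox{otherwise.}
\end{cases}$$

Let us check that these are nodes. In the third case, $N(o)\lhd_{\lambda+1}N(v)\leq_\theta d_v$. In the second case, $o^+:=v|(|o|+1)$ ends with a move of rank greater than $\lambda$, so that
$$c_o\lhd_\mu d_o\leq_{\lambda+1}N(o^+)\leq_{\lambda+1}N(v)\leq_\theta d_v.$$
Hence $(\lambda,c_o)$ is a pop at $d_v$. It can be followed by $(\mu,N(o))$ because $N(o)\lhd_{\mu+1}c_o$.

In all cases $N(v)\lhd_\lambda N(t)$ and $N(o)\leq_\theta N(t)$. Moreover $\tp(N(t)/N(v))(\rho)=N(t^\rho)$, except in the second case for $\lambda<\rho\leq\mu$, where the value is $c_o$. By Lemma \ref{build}, $N$ is a $(\mu+1)$-exact morphism. The equality $\tp(N(t)/u)(\rho)=\tp(t/u)(\rho)$ follows by induction from Lemma \ref{types}.(a): in the exceptional case both sides are $u$, since $u\leq_\rho o$ and $u\leq_\rho c_o$. So $N$ is based at $u$.

Now let $(v,w)\in C_{\mu+1}(u,q)$. By exactness, $\tp(N(w)/N(v))=q$ on $(\mu,\theta]$. By Lemma \ref{types}.(c), $o:=\tp(w/v)(\mu)$ is in $W$. Let $t\leq_\mu w$ satisfy $t^\mu=o$, so that $v\subsetneq t$. Either $t^-=o$ and $t$ ends with a move of rank at least $\mu$, or $t$ ends with a pop $(\lambda,o)$ with $\lambda<\mu$. In both cases $c_o\leq_\mu N(t)\leq_\mu N(w)$.

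\smallskip
\noindent{\bf Case 1.} $o\neq v$. Then $t$ ends with a pop $(\lambda,o)$ with $\lambda<\mu$, and $\tp(N(t)/N(t^-))(\mu)=c_o$. As $c_o\subsetneq N(v)\subseteq N(t^-)$, we get $\tp(N(w)/N(v))(\mu)=c_o$. Thus $(N(v),N(w))\in C_\mu(c_o,q)$.

\smallskip
\noindent{\bf Case 2.} $o=v$. Put $m:=b_v^*$, so that $N(v)\subsetneq m\subsetneq N(v^+)$. The node $b:=\tp(N(w)/m)(\mu)$ is equal to $\tp(c_v/m)(\mu)$, which is $m$ if $\mu=0$ and $b_v$ otherwise. So $b\in B$ and $N(v)\leq_{\mu+1}b$. The node $\tp(N(w)/m)(\mu+1)$ is also $\leq_{\mu+1}b$, and hence is $\leq_{\mu+1}$-comparable with $N(v)$. As $v\neq u$, we have $N(v)\not\leq_{\mu+1}N(w)$, so this node is a proper initial segment of $N(v)$. Therefore $\tp(N(w)/m)=\tp(N(w)/N(v))=q$ on $(\mu,\theta]$, and $(m,N(w))\in C_\mu(b,q)$.
\end{proof}

\begin{lem}\label{induction}
The following hold for every $\lambda\leq\theta$ and every covering $L_0,L_1$.

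$(A_\lambda)$ For all $u\neq\emptyset$ and $q$, there are $i<2$ and a $\lambda$-exact morphism $h$ based at $u$ with $C_\lambda(u,q)\subseteq L_i^h$.

$(B_\lambda)$ Let $p$ be a type over $s\neq\emptyset$, and assume that $q(\rho)\subsetneq s$ for all $\rho>\lambda$. There are $i<2$ and a $\lambda$-exact morphism $h$ based at $s$ with $C_\lambda(b,q)\subseteq L_i^h$ for all $b$ of type $p$ over $s$.
\end{lem}

\begin{proof}
Let us first derive $(B_\lambda)$ from $(A_\lambda)$. Enumerate the nodes of type $p$ over $s$ injectively as $(b_n)$, by non-decreasing length. Let $g_0$ be the identity. Applying $(A_\lambda)$ to the covering $L_0^{g_n},L_1^{g_n}$, we get a color $c(b_n)$ and a $\lambda$-exact $k_n$ based at $b_n$ such that $C_\lambda(b_n,q)\subseteq L_{c(b_n)}^{g_{n+1}}$, where $g_{n+1}:=g_nk_n$.

Let $g$ be the fusion of $(k_n)$. The fusion of $(k_l)_{l>n}$ is $\lambda$-exact and fixes $b_n$ and its initial segments. So it sends $C_\lambda(b_n,q)$ into itself, and $C_\lambda(b_n,q)\subseteq L_{c(b_n)}^g$. Lemma \ref{nodes} gives $i$ and an exact $k$ based at $s$ with $c(k(b_n))=i$ for all $n$. As $k$ sends $C_\lambda(b_n,q)$ into $C_\lambda(k(b_n),q)$, the morphism $h:=gk$ works.

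We now prove $(A_\lambda)$ by induction on $\lambda$. We may assume that $C_\lambda(u,q)\neq\emptyset$ and that $q$ is equal to $u$ on $[0,\lambda]$. All the values of $q$ are then initial segments of $u$.

If $\lambda=0$, then the members of $C_0(u,q)$ are the pairs $(u,w)$ with $\tp(w/u)=q$. Lemma \ref{nodes} gives $h$ and $i$ with $(u,h(w))\in L_i$ for all of them, and $m=u$ witnesses that $(u,w)\in L_i^h$.

If $\lambda>0$, put $\mu:=\max(\Lambda(u)\cap\lambda)$. By Lemma \ref{types}.(c), $C_\lambda(u,q)\subseteq C_{\mu+1}(u,q)$. Take $p,B,N$ as in Lemma \ref{normal}. By $(B_\mu)$, there are $i$ and a $\mu$-exact $g$ based at $u^*$ with $C_\mu(b,q)\subseteq L_i^g$ for all $b\in B$. Then $C_{\mu+1}(u,q)\subseteq(L_i^g)^N\subseteq L_i^{gN}$, and $h:=gN$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
By $(B_\theta)$ with $s=t$ and $p=\id$, there are $i$ and $g$ based at $t$ such that $L_i^g$ contains every pair $(v,w)$ with $t\subseteq v$, $t\leq_\theta w$ and $v\not\leq_\theta w$.

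Let $J$ be given by the standard construction at $t$, where $J(t):=t$ and the answer chosen at $J(v)$ always begins with $J(v)^{**}\cat(0,J(v)^*)$. This is possible because this node is a $\leq_\theta$-extension of $J(v)^*$. If $t\subseteq v\subsetneq w$ and $t\leq_\theta w$, then $m:=J(v)^{**}$ is not $\leq_1J(w)$, by Lemma \ref{orders}.(b). So $(m,J(w))\in L_i^g$, and $(v,w)\in(L_i^g)^J$. Take $h:=gJ$.
\end{proof}

\section{Preserving $\bP$ and canonizing an equivalence relation}

The main step does not involve transitivity.

\begin{thm}\label{three}
Let $(R_n)_{n\in\omega}$ be analytic relations on $Y$. There is a morphism $g$ based at $e$ with the following property. If $x\neq y$ and $(gx,gy)\in R_n$, then for some $s\in x$ the set
$$Q_n:=\{(x_0,x_1)\in Y^2\mid\exists y'\in Y\ \ (gx_0,gy'),(gx_1,gy')\in R_n\}$$
is comeager in $[s]^2$.
\end{thm}

\begin{proof}
Choose a closed set $F\subseteq Y^2\times\omega^\omega$ such that $(x,y)\in R_n$ exactly when $(x,y,\gamma)\in F$ for some $\gamma$ with $\gamma(0)=n$. A {\bf position} is a tuple $(u,p,v,q,a)$, where $u\neq v$ are nodes of the same length $l$, $p$ and $q$ are types over $u$ and $v$, and $a\in l^{\leq l}$. There are finitely many positions of each length. A triple $(x,y,\gamma)$ {\bf fits} the position if $x|l=u$, $y|l=v$, $\tp(x/u)=p$, $\tp(y/v)=q$ and $a\subseteq\gamma$. The position is {\bf alive for} $g$ if $(gx,gy,\gamma)\in F$ for some triple which fits it.

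\medskip
\noindent{\bf Claim 1.} {\it There is $g$ based at $e$ such that, if $(u,p,v,q,a)$ is alive for $g$ and $k,k'$ are morphisms based at $u,v$ respectively, then it is alive for $gkk'$.}

\smallskip
Enumerate the positions by non-decreasing length, and let $g_0$ be the identity. If there are $k,k'$, based at the two nodes of the $n$-th position, such that this position is not alive for $g_nkk'$, put $g_{n+1}:=g_nkk'$. Otherwise put $g_{n+1}:=g_n$. Let $g$ be the fusion.

Let $(u,p,v,q,a)$ be the $n$-th position. Every morphism used later is either based at $u$ or equal to the identity on the extensions of $u$, and similarly for $v$. So there are $k_u,k_v$ based at $u,v$ such that $g=g_{n+1}k_uk_v$ on the extensions of $u$ and of $v$. If the position is alive for $g$, then it is alive for $g_{n+1}$, and the second alternative occurred. It is then alive for $g_n(k_uk)(k_vk')$, that is, for $gkk'$.\hfill$\diamond$

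\medskip
We fix this $g$ and simply say ``alive''. Applying Claim 1 to exact morphisms with $k(s)=s'$ and $k'(v)=v'$, we get the next fact.

\medskip
\noindent{\bf Claim 2.} {\it Let $(s,\id,v,q,a)$ be alive, and let $s'\geq_\theta s$ and $v'\geq_\theta v$ have the same length. Then $(s',\id,v',q',a)$ is alive, where $q'$ is $q$ with the value $v$ replaced by $v'$. Note that $q(\theta)\leq_\theta q'(\theta)$.}

\medskip
In the next two claims, $j$ ranges over $\{0,1\}$. The point is that the third and fourth entries of the positions do not depend on $j$.

\medskip
\noindent{\bf Claim 3.} {\it If the positions $(s_j,\id,v,q,a_j)$ are alive, then there are alive positions $(u_j,p_j,t,\id,a'_j)$ with $s_j\leq_\theta p_j(\theta)$, $v\subseteq t$, $q(\theta)\leq_\theta t$ and $a_j\subsetneq a'_j$.}

\smallskip
Let $Z_j$ be the set of nodes $t$ of type $q$ over $v$ for which there is an alive position $(u,p,t,\id,a')$ with $s_j\leq_\theta p(\theta)$ and $a_j\subsetneq a'$. Lemma \ref{nodes} gives $h$ based at $v$ such that the images of the nodes of type $q$ are all in $Z_0$, or all outside $Z_0$.

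Fix $j$. By Claim 1, some $(x,y,\gamma)$ fits $(s_j,\id,v,q,a_j)$ and satisfies $(gx,ghy,\gamma)\in F$. Take $t\in y$ long enough, and put $u:=x\big||h(t)|$. The triple $(x,hy,\gamma)$ shows that
$$\big(u,\ \tp(x/u),\ h(t),\ \id,\ \gamma|(|a_j|+1)\big)$$
is alive, so that $h(t)\in Z_j$. For $j=0$, this shows that all the images are in $Z_0$. For $j=1$, it then gives a node in $Z_0\cap Z_1$.\hfill$\diamond$

\medskip
\noindent{\bf Claim 4.} {\it If the positions $(u_j,p_j,t,\id,a_j)$ are alive, then there are alive positions $(s_j,\id,v,q,a_j)$ with $p_j(\theta)\leq_\theta s_j$ and $t\leq_\theta q(\theta)$.}

\smallskip
Let $M_j$ be the set of pairs $(v,w)$ with $t\subseteq v$ and $t\leq_\theta w$ such that $(s,\id,v,\tp(w/v),a_j)$ is alive for some $s\geq_\theta p_j(\theta)$. We need $M_0\cap M_1\neq\emptyset$. Apply Theorem \ref{ramsey} to $L_0:=M_0$ and its complement $L_1$, which gives $h$ and $i$. Put $\Phi(n):=\max\{|h(v)|\mid|v|=n+1\}$.

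Fix $j$. Let $k$ be given by the standard construction at $u_j$, with the following answers: we play the required move, which produces a node of some length $n$, and then push until the length is at least $\Phi(n)$. By Claim 1, some $(x,y,\gamma)$ fits $(u_j,p_j,t,\id,a_j)$ and satisfies $(gkx,ghy,\gamma)\in F$. The image under $k$ of an element of $x$ properly extending $u_j$ ends with such a run of pushes. So there is $n>|t|$ such that the branch $kx$ has elements of every length in $[n,\Phi(n)]$.

Put $v:=y|n$, and let $w\in y$ be longer than $v$. As $(v,w)\in L_i^h$, there is $m\subsetneq h(w)$ with $n\leq|m|<\Phi(n)$ and $(m,h(w))\in L_i$. Let $s$ be the element of $kx$ of length $|m|$. The triple $(kx,hy,\gamma)$ shows that $(s,\id,m,\tp(h(w)/m),a_j)$ is alive. Thus $(m,h(w))\in L_i\cap M_j$. For $j=0$, this forces $i=0$. For $j=1$, it then gives $M_0\cap M_1\neq\emptyset$.\hfill$\diamond$

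\medskip
Now assume that $x\neq y$ and $(gx,gy)\in R_n$. By Lemma \ref{phi}, if $s\in x$ is long enough, then $v:=y\big||s|$ is different from $s$ and $(s,\id,v,\tp(y/v),\langle n\rangle)$ is alive. The set $Q_n$ is analytic, so it has the Baire property. It is therefore enough to show that it meets $([s_0]\times[s_1])\cap\bigcap_lO_l$ whenever $s_0,s_1\geq_\theta s$ and the $O_l$'s are dense open subsets of $Y^2$.

By Claim 2, after lengthening $s_0,s_1$, we have two alive positions $(s_j,\id,v,q,a_j)$ with $a_j=\langle n\rangle$. We repeat the following three steps, for $l=0,1,\ldots$
\begin{enumerate}
\item Using Claim 2, replace $s_0,s_1,v$ with proper $\leq_\theta$-extensions of a common length such that $[s_0]\times[s_1]\subseteq O_l$. Call the first two $s_0^l,s_1^l$.
\item Apply Claim 3. Call the resulting node $t^l$, and the resulting finite sequences $a_j^l$.
\item Apply Claim 4, which gives positions of the initial form again.
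\end{enumerate}
The sequences $(s_j^l)_l$ and $(t^l)_l$ are strictly $\leq_\theta$-increasing, and define branches $x_j$ and $y'$. The sequence $(a_j^l)_l$ defines $\gamma_j\in\omega^\omega$ with $\gamma_j(0)=n$. For each $l$, step 2 provides $x''\in[s_j^l]$, $y''\in[t^l]$ and $\gamma''\supseteq a_j^l$ with $(gx'',gy'',\gamma'')\in F$. As $F$ is closed and $g$ is continuous, $(gx_j,gy',\gamma_j)\in F$. Thus $(x_0,x_1)\in Q_n$, and $(x_0,x_1)$ lies in every $O_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canon}]
Let $\varphi$ be as in Lemma \ref{phi}. Apply Theorem \ref{three} to the four relations $\{(x,y)\mid(\varepsilon,\varphi(x))\,E\,(\varepsilon',\varphi(y))\}$, which gives $g$. The map $\psi(x):=\varphi(gx)$ is weakly continuous, and $\psi^{-1}(\bP)=[e]$ because $g$ is based at $e$.

Define equivalence relations on $Y$ by $x\,E^\varepsilon\,x'\Leftrightarrow(\varepsilon,\psi(x))\,E\,(\varepsilon,\psi(x'))$. Call a class of $E^\varepsilon$ {\bf big} if it is comeager in some $[s]$. There are countably many big classes. So there is a dense $G_\delta$ set $G\subseteq Y$ such that $G\cap[s]\subseteq K$ whenever a big class $K$ is comeager in $[s]$.

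Suppose that $x\neq y$ are in $G$ and $(\varepsilon,\psi(x))\,E\,(\varepsilon',\psi(y))$. By the choice of $g$ and the transitivity of $E$, the relation $E^\varepsilon$ is comeager in $[s]^2$ for some $s\in x$. By the Kuratowski-Ulam theorem, one of its classes is comeager in $[s]$, and this class contains $x$. Hence only countably many $E$-classes contain two points of $2\times\psi[G]$ with distinct second coordinates.

The analytic sets $A:=\psi[G\cap[e]]$ and $B:=\psi[G\setminus[e]]$ are contained in $\bP$ and $\bS$ respectively. If a $\Sx$ set $S$ contains $A$, then $\psi^{-1}(S)$ is weakly $\Sx$ and comeager in $[e]$. By Lemma \ref{baire}, it is comeager in some $[u^\flat]$, so that $S$ meets $B$. Theorem \ref{lsr} now gives a $\bP$-embedding $f$ with range in $\psi[G]$, which is as desired.
\end{proof}

\section{The examples form an antichain}

\begin{lem}\label{side}
The relation $\Delta(2^\omega)\cup\kp$ is $\Dx$. Consequently, $\Delta(2^\omega)\cup a$ and $c\cup a$ are in $\G$ whenever $a$ is elementary on $\neg\bC$ and $c\neq\kf$ is elementary on $\bC$.
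\end{lem}

\begin{proof}
Enumerate the sets $\bS_n\cap N_s$ with $|s|=n$ as $(D_k)$. These sets are light, and their diameters tend to $0$. Theorem \ref{hur} gives $f$ and $\iota$. As $f^{-1}$ is uniformly continuous and $\iota$ is injective, the diameters of the $\bS_n$'s also tend to $0$. So each clopen set $\{(\alpha,\beta)\mid\alpha|l\neq\beta|l\}$ meets only finitely many $\bS_n^2$'s, and the complement of $\Delta(2^\omega)\cup\kp$ is $\Sx$. The relation itself is clearly $\Sx$. Each of the other relations is the union of $\Delta(2^\omega)$, possibly $\kp$, and possibly $(\neg\bC)^2$.
\end{proof}

\begin{lem}\label{kind}
Let $a,a'$ be elementary on the same set $D\in\{\bP,\bS\}$, and let $f,f'$ preserve $\bP$. If $(f\times f)^{-1}(a)=(f'\times f')^{-1}(a')$, then $a=a'$.
\end{lem}

\begin{proof}
The pre-image of $\kf$ has one class. That of $\kp$ has countably many classes, all light. That of $\kd$ has classes which are closed in $2^\omega$. These three situations exclude each other, since $\bS$ is not light and $D$ is not $F_\sigma$.
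\end{proof}

\begin{prop}\label{anti}
No member of $\mathcal B^\G$ is in $\G$. The members of $\mathcal A^\G$ have a class outside $\G$, and the other members have all their classes in $\G$. Distinct members of $\mathcal B^\G$ are $\leq_c$-incomparable.
\end{prop}

\begin{proof}
The set $\bC$ is a class of $\bE_a$, and it is equal to $\{\alpha\mid(0,\alpha)\,\bE_{c;a_0,a_1}\,(1,\alpha)\}$. The classes of $\bE_{c;a_0,a_1}$, and those of $\bE_a$ other than $\bC$, are finite unions of copies of singletons, of the $\bS_n$'s, or of $\neg\bC$. This gives the first two assertions. Now let $g$ be a continuous reduction of $\bE\in\mathcal B^\G$ to $\bE'\in\mathcal B^\G$. We show that $\bE=\bE'$.

\smallskip
\noindent{\bf Case 1.} $\bE=\bE_a$. Then $\bC$ is the pre-image of a class of $\bE'$, which cannot be in $\G$. So $\bE'=\bE_{a'}$ for some $a'$, and $g^{-1}(\bC)=\bC$. By Lemma \ref{kind}, $a=a'$.

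\smallskip
\noindent{\bf Case 2.} $\bE\notin\mathcal A^\G$ and $\bE'=\bE_{a'}$. The set $g^{-1}(\bC)$ is empty or a class of $\bE$, so it is in $\G$. By Lemma \ref{side}, $\bE=g^{-1}(\bC)^2\cup(g\times g)^{-1}(\Delta(2^\omega)\cup a')$ is in $\G$, a contradiction.

\smallskip
\noindent{\bf Case 3.} $\bE=\bE_{c;a_0,a_1}$ and $\bE'=\bE_{c';a'_0,a'_1}$. Choose $s$ and $\pi:2\to2$ such that $g(\varepsilon,\alpha)=(\pi(\varepsilon),G_\varepsilon(\alpha))$ for $\alpha\in N_s$, where the maps $G_\varepsilon$ are continuous on $N_s$. If $\pi(0)=\pi(1)$, then $\bC\cap N_s\in\G$ by Lemma \ref{side}, which is false. So $\pi$ is a permutation, and for $\alpha\in N_s$ we have
$$\alpha\in\bC\ \Leftrightarrow\ (G_0(\alpha),G_1(\alpha))\in c'.$$

Let $V$ be the set of $\alpha\in N_s\setminus\bC$ such that $G_0(\alpha)$ or $G_1(\alpha)$ is in $\bC$. If $c'=\kd$, then $G_0=G_1$ by the density of $\bC$, so that $V=\emptyset$. If $c'=\kp$, then $\bC=\bS$, and $V=\bigcup_n\big(G_0^{-1}(\bS_n)\,\triangle\,G_1^{-1}(\bS_n)\big)$ is a $\Sx$ subset of $\bP$. In both cases no $\Sx$ set contains $\bP\cap N_s\setminus V$ and misses $\bS\cap N_s$, because $\bP\cap N_s\notin\Sx$.

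Theorem \ref{lsr} gives a $\bP$-embedding $f$ with range in $N_s\setminus V$. Both maps $G_\varepsilon\circ f$ preserve $\bP$. The pre-image of $c\cup a_\varepsilon$ under $f$ is the pre-image of $c'\cup a'_{\pi(\varepsilon)}$ under $G_\varepsilon\circ f$. By Lemma \ref{kind}, $c=c'$ and $a_\varepsilon=a'_{\pi(\varepsilon)}$. As $a_0\subseteq a_1$ and $a'_0\subseteq a'_1$, we conclude that $\bE=\bE'$.
\end{proof}

\section{Proof of the main results}

Borel maps $\ell_0,\ell_1:2^\omega\to\omega$ {\bf label} an equivalence relation $E$ on $\bH$ if the class of $(\varepsilon,\alpha)$ is
\begin{itemize}
\item contained in $2\times\{\alpha\}$ when $\ell_\varepsilon(\alpha)=0$,
\item equal to $\{(\varepsilon',\beta)\mid\ell_{\varepsilon'}(\beta)=\ell_\varepsilon(\alpha)\}$ when $\ell_\varepsilon(\alpha)\neq0$.
\end{itemize}
In this case $\ell_0\circ f,\ell_1\circ f$ label $E_f$, for any $\bP$-embedding $f$. We say that $\ell_\varepsilon$ is {\bf fresh} if it is constant on each $\bS_n$, with a nonzero value which neither $\ell_0$ nor $\ell_1$ takes outside $\bS_n$.

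\begin{prop}\label{form}
Let $E$ be a Borel equivalence relation on $\bH$. There are a $\bP$-embedding $f$ and maps $\ell_0,\ell_1$ labelling $E_f$ such that each $\ell_\varepsilon$ is constant on $\bP$, and is either constant on $\bS$ or fresh.
\end{prop}

\begin{proof}
We replace $E$ with some $E_f$ finitely many times. By Theorem \ref{canon}, we may assume that $E$ is labelled by some $\ell_0,\ell_1$.

As $\bP\notin\Sx$, one of the countably many fibers of $(\ell_0,\ell_1)$ in $\bP$ cannot be separated from $\bS$ by a $\Sx$ set. By Theorem \ref{lsr}, we may assume that $\ell_0,\ell_1$ are constant on $\bP$. If some fiber of $\ell_\varepsilon$ in $\bS$ is not light, then the same theorem makes $\ell_\varepsilon$ constant on $\bS$. Pre-images of light sets under $\bP$-embeddings are light. So we may assume that, for some $I\subseteq2$, the fibers of $\ell_\varepsilon$ in $\bS$ are light if $\varepsilon\in I$, and $\ell_\varepsilon$ is constant on $\bS$ if $\varepsilon\notin I$. We are done if $I=\emptyset$, so assume that $I\neq\emptyset$.

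Let $\varphi$ be as in Lemma \ref{phi}, and let $(t_n)$ enumerate the $\leq_\theta$-extensions of $e$. We inductively choose nodes $u_n\geq_\theta t_n$ and fibers $D_n$ of $(\ell_0,\ell_1)$ in $\bS$. Let $V_n$ be the finite set consisting of $0$, the values of $\ell_0,\ell_1$ on $\bP\cup\bigcup_{m<n}D_m$, and the value of $\ell_\varepsilon$ on $\bS$ for $\varepsilon\notin I$. Choose a $\Sx$ set $S_n\supseteq\bP$ missing the light set
$$\{\alpha\in\bS\mid\exists\varepsilon\in I\ \ \ell_\varepsilon(\alpha)\in V_n\}.$$
By Lemma \ref{baire}, $\varphi^{-1}(S_n)$ is comeager in $[u_n^\flat]$ for some $u_n\geq_\theta t_n$. As $\varphi$ sends $[u_n^\flat]$ into $\bS$, we can choose $D_n$ such that $\varphi^{-1}(D_n\cap S_n)$ is non-meager in $[u_n^\flat]$. For $\varepsilon\in I$, the value of $\ell_\varepsilon$ on $D_n$ is then outside $V_n$.

The $D_n$'s are light and pairwise disjoint. Their union is not light. Indeed, if $S\supseteq\bP$ is $\Sx$, then Lemma \ref{baire} gives $n$ such that $\varphi^{-1}(S)$ is comeager in $[u^\flat]$ for all $u\geq_\theta t_n$. Taking $u=u_n$, we see that $S$ meets $D_n$. Theorem \ref{hur} now provides a $\bP$-embedding which makes $\ell_\varepsilon$ fresh for each $\varepsilon\in I$.
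\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
The two alternatives exclude each other, by Proposition \ref{anti}. Assume that some class of $E$ is not in $\G$. By Theorem \ref{lsr}, applied to this class and its complement in the suitable order, we may assume that $E$ is a relation on $2^\omega$ having $\bC$ as a class.

Apply Proposition \ref{form} to the relation on $\bH$ in which $(\varepsilon,\alpha)$ and $(\varepsilon',\beta)$ are equivalent when $\alpha\,E\,\beta$. This gives $f$ and $\ell_0=\ell_1$. The set $\bC$ is a class of $(f\times f)^{-1}(E)$. On $\neg\bC$, this relation is $\kd$ if $\ell_0$ vanishes there, $\kf$ if $\ell_0$ is a nonzero constant there, and $\kp$ in the remaining case, where $\neg\bC=\bS$ and $\ell_0$ is fresh. So $(f\times f)^{-1}(E)\in\mathcal A^\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{anti} gives the incomparability, and shows that (a) and (b) exclude each other. Assume that $E\notin\G$. By Theorem \ref{classes}, we may assume that all the classes of $E$ are in $\G$. By Theorem \ref{two}, we may assume that $E$ is a relation on $\bH$ and that
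\begin{equation}\label{vert}
(0,\alpha)\,E\,(1,\alpha)\ \Leftrightarrow\ \alpha\in\bC.
\end{equation}
Both properties pass to $E_f$. So we may also assume that $E$ is labelled by maps $\ell_0,\ell_1$ as in Proposition \ref{form}.

By (\ref{vert}), $\ell_0=\ell_1$ on $\bC$. This common restriction is not a nonzero constant. Otherwise some class $K$ would contain $2\times\bC$, and $\bC=\{\alpha\mid(0,\alpha),(1,\alpha)\in K\}$ would be in $\G$. So either the labels vanish on $\bC$, and we put $c:=\kd$, or $\bC=\bS$ and they are fresh, and we put $c:=\kp$. In both cases no nonzero value taken on $\bC$ is taken on $\neg\bC$. Thus $2\times\bC$ is a union of classes, on which $E$ is given by $c$.

Put $a_\varepsilon:=\kd$ if $\ell_\varepsilon$ vanishes on $\neg\bC$, $a_\varepsilon:=\kf$ if it is a nonzero constant there, and $a_\varepsilon:=\kp$ in the remaining case, where $\neg\bC=\bS$ and $\ell_\varepsilon$ is fresh. Then $E$ is given by $a_\varepsilon$ on $\{\varepsilon\}\times\neg\bC$.

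Finally, suppose that $(0,\alpha)\,E\,(1,\beta)$ with $\alpha,\beta\notin\bC$. By (\ref{vert}), $\alpha\neq\beta$, so that $\ell_0(\alpha)=\ell_1(\beta)\neq0$. Either $\ell_1$ is constant on $\neg\bC$, or it is fresh and $\alpha,\beta$ lie in the same $\bS_n$. In both cases $\ell_1(\alpha)=\ell_1(\beta)=\ell_0(\alpha)$, which contradicts (\ref{vert}).

Hence $E=\bE_{c;a_0,a_1}$. Exchanging the two copies of $2^\omega$ if necessary, we get a member of $\mathcal B^\G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
If $\bE\sqsubseteq_cE$, then the classes of $\bE$ are ${\bf\Sigma}^0_\zeta$. For each $\bE\in\mathcal B^\G$ other than $\bE_{\kd;\kd,\kd}$, one of $\bP,\bS$ is a countable union of continuous pre-images of classes of $\bE$. As neither $\bP$ nor $\bS$ is ${\bf\Sigma}^0_\zeta$, the result follows from Theorem \ref{main}.
\end{proof}

\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

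[Da-G-H-T]\ \ A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, Iterated priority arguments in descriptive set theory, arXiv:2211.07958

[D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

[Ga-P]\ \ F. Galvin and K. Prikry, Borel sets and Ramsey's theorem, {\it J. Symbolic Logic} 38 (1973), 193-198

[Gao]\ \ S. Gao, {\it Invariant Descriptive Set Theory}, CRC Press, 2009

[Ka-Sa-Z]\ \ V. Kanovei, M. Sabok and J. Zapletal, {\it Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013

[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

[L1]\ \ D. Lecomte, On the complexity of Borel equivalence relations with some countability property, {\it Trans. Amer. Math. Soc.} 373 (2020), 1845-1883 (the numbering used here is that of arXiv:1805.09167)

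[L2]\ \ D. Lecomte, On small analytic relations, arXiv:2005.13212

[Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

[M]\ \ A. Montalb\'an, Priority arguments via true stages, {\it J. Symbolic Logic} 79 (2014), 1315-1335

[S]\ \ J. H. Silver, Counting the number of equivalence classes of Borel and coanalytic equivalence relations, {\it Ann. Math. Logic} 18 (1980), 1-28

[Sp]\ \ O. Spinas, Ramsey and freeness properties of Polish planes, {\it Proc. London Math. Soc.} 82 (2001), 31-63

\endgroup

\end{document}
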